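\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\p{{\mathbb P}}
\def\fU{\mathfrak{U}}
\def\fV{\mathfrak{V}}
\def\om{\omega}
\def\la{\lambda}
\def\e{\varepsilon}
\def\vp{\varpi}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\htop}{h_{top}}
\DeclareMathOperator{\hbir}{h_{bir}}
\newcommand{\pause}{\smallskip\begin{center}$\diamondsuit$\end{center}\smallskip}

\begin{document}

\title[Entropy and base change]{Topological entropy and base change over a complete metrized field}
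\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topological entropy of an endomorphism of a projective variety over a complete non-Archimedean field is unchanged by any extension of the ground field, as conjectured by Favre, Truong and Xie. Their conjecture concerns all rational maps, and we show that it fails in this generality: a birational map of $(\p^1)^6$ defined over $\Q$ has entropy $0$ over $\C_p$ and entropy $\log 2$ over a larger field. The supremum of the entropy over birational models is nevertheless always invariant. The positive results come from a relative version of the upper bound of Gromov and Dinh--Sibony, valid over both complex and non-Archimedean fields.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety\footnote{Varieties are assumed to be geometrically integral.} over a complete metrized field $k$. Attached to $X$ is a compact space $X^{\an}$, which is the set of complex points when $k=\C$ and the Berkovich analytification when $k$ is non-Archimedean. The topological entropy $\htop(f)$ is the exponential growth rate of the number of distinguishable orbits in this space. It is controlled by the dynamical degrees $\la_i(f)$:
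\begin{equation}\label{eq:gromov}
\htop(f)\le \max_i \log\la_i(f).
\end{equation}
This is due to Gromov~\cite{Gro} and Dinh--Sibony~\cite{DS} over $\C$, and to Favre--Truong--Xie~\cite{FTX} over a non-Archimedean field.

For an endomorphism of a complex projective manifold, Yomdin's theorem~\cite{Yom} turns~\eqref{eq:gromov} into an equality. There is no such equality in the non-Archimedean case. For instance, Favre and Rivera-Letelier~\cite{FR} proved that a rational function of degree at least $2$ has zero entropy exactly when it has potentially good reduction. It is then unclear whether the entropy depends only on the equations of $f$ and on the absolute value on the field generated by their coefficients. Indeed, enlarging the ground field adds new points and new open sets to $X^{\an}$. The following statement is~\cite[Conjecture~2]{FTX}.

\begin{conjecture}
Let $K/k$ be an extension of complete non-Archimedean fields. Then $\htop(f_K)=\htop(f)$ for every dominant rational self-map $f$ of a projective $k$-variety.
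\end{conjecture}

The inequality $\htop(f_K)\ge\htop(f)$ always holds. Equality is proved in~\cite[Appendix~A]{FTX} when $f$ is regular and $K$ is the completed algebraic closure of $k$, and when $X$ is a smooth curve. The latter argument uses the structure of Berkovich curves and does not extend to higher dimensions.

Our first two results settle the conjecture. It is true for regular maps.

\begin{Theorem}\label{thm:regular}
Let $K/k$ be any extension of complete non-Archimedean fields, and let $f$ be any endomorphism of a projective $k$-scheme. Then $\htop(f_K)=\htop(f)$.
\end{Theorem}

It is false for rational maps, and the entropy can jump from $0$ to the largest value allowed by~\eqref{eq:gromov}.

\begin{Theorem}\label{thm:example}
Let $k$ be a complete non-Archimedean field whose value group has rational rank one, for instance $\Q_p$, $\C_p$, $\F_p((t))$ or $\C((t))$. There exist a birational map $f$ of $(\p^1_k)^6$ and a complete extension $K/k$ such that
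\[
\htop(f)=0\qquad\text{and}\qquad \htop(f_K)=\log 2=\max_i\log\la_i(f).
\]
\end{Theorem}

The map is explicit, and it is defined over $\Q$ when $k=\Q_p$ or $\C_p$.

\pause

Guedj~\cite{Gue} observed that the entropy of a rational map depends on the birational model on which it is computed; see also~\cite{dT}. We call \emph{birational entropy} the supremum $\hbir(f)$ of the entropies of all maps birationally conjugate to $f$. With this invariant the conjecture holds without restriction.

\begin{Theorem}\label{thm:bir}
Let $K/k$ be any extension of complete non-Archimedean fields, and let $f$ be any dominant rational self-map of a projective $k$-variety. Then $\hbir(f_K)=\hbir(f)$.
\end{Theorem}

Theorems~\ref{thm:regular} and~\ref{thm:bir} come from a relative form of~\eqref{eq:gromov}. Suppose that $f$ preserves a fibration $\pi$. The relative dynamical degrees $\la_i(f|\pi)$ measure the growth of degrees along the fibers. They were introduced by Dinh and Nguy\^en~\cite{DN}, and by Truong~\cite{Tru} and Dang~\cite{Dan} in arbitrary characteristic.

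\begin{Theorem}\label{thm:relative}
Let $k$ be $\C$ or a complete non-Archimedean field. Let $f\colon X\dashrightarrow X$, $g\colon Y\dashrightarrow Y$ and $\pi\colon X\dashrightarrow Y$ be dominant rational maps of projective $k$-varieties such that $\pi\circ f=g\circ\pi$. Suppose that the generic fiber of $\pi$ is geometrically integral. Then
\[
\hbir(g)\le\hbir(f)\le \hbir(g)+\max_i\log\la_i(f|\pi).
\]
\end{Theorem}

When $Y$ is a point we recover~\eqref{eq:gromov}. The gain in general is that the base contributes its entropy instead of its degrees. For example, a skew product of fiber degree $d'$ over a rational function of degree $d$ with good reduction has entropy at most $\log d'$ on every model, whereas~\eqref{eq:gromov} only gives $\log(dd')$.

The proof goes as follows. We flatten the variety of orbits of length $n$ over a model of $Y$, and count the orbits in each fiber by the methods of~\cite{Gro,FTX}. We then pass from the fibers to the total space by the argument that Bowen used for factor maps~\cite[Theorem~17]{Bow}. The link with base change is that an open cover of $X_K^{\an}$ can be described with finitely many elements of $K$. These may be treated as new variables on which the dynamics is trivial. Base change is thus governed by the fibration $X\times\p^r\to X$, whose relative dynamical degrees are equal to $1$. When $f$ is regular no flattening is needed, and we obtain Theorem~\ref{thm:regular}.

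\pause

Let us describe the map of Theorem~\ref{thm:example}. It couples three systems.

The first is a translation on a pencil of elliptic curves $E_z$, together with a variable $u$ that is multiplied at each step by a function on the curve. When $E_z$ is a Tate curve, $\log|u|$ drifts at a speed governed by a local height, which is not piecewise affine in $\log|z|$. We arrange that this speed vanishes at a single value of $\log|z|$, and that this value is irrational. The second system is a H\'enon horseshoe, as in~\cite{ADP}. The third is a contraction of the line. As in Guedj's example, we use it to send all coordinates but one to $0$ or $\infty$.

The remaining coordinate is $z+w$, where $w$ records the symbol of the horseshoe and is negligible unless $u$ stays away from $0$ and $\infty$. The horseshoe can therefore be observed only when $|z|$ takes one irrational value, and only by measuring the distance to $z$. No element of $k$ has this absolute value, but some element of $K$ does.

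We do not know the least dimension in which the conjecture fails. We also do not address the conjecture of~\cite{FTX} on good reduction, and we prove no general lower bound for the entropy in terms of degrees.

\pause

Section~\ref{sec:prelim} collects definitions. We prove Theorem~\ref{thm:relative} in Section~\ref{sec:relative}. Section~\ref{sec:base} contains the proofs of Theorems~\ref{thm:regular} and~\ref{thm:bir}, and shows that the conjecture holds for all rational maps when $k$ is large enough. Section~\ref{sec:example} is devoted to Theorem~\ref{thm:example}.

\section{Topological entropy and dynamical degrees}\label{sec:prelim}

In this section $k$ is $\C$ or a complete non-Archimedean field, possibly trivially valued.

\subsection{Itineraries}
Let $f$ be a dominant rational self-map of a projective variety $X$, or an arbitrary endomorphism of a projective scheme $X$. Let $U_n(f)$ be the open set of points $x$ such that $f$ is regular at $x,f(x),\dots,f^{n-1}(x)$.

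Fix a finite open cover $\fU$ of $X^{\an}$. A \emph{word} of length $n$ is an element $(U_0,\dots,U_{n-1})$ of $\fU^n$. It \emph{codes} a tuple $(x_0,\dots,x_{n-1})$ of points of $X^{\an}$ if $x_j\in U_j$ for all $j$. It codes a point $x\in U_n(f)^{\an}$ if it codes $(x,\dots,f^{n-1}(x))$. Let $N(f,\fU,n)$ be the least number of words needed to code all points of $U_n(f)^{\an}$. This sequence is submultiplicative, and we set
\[
h(f,\fU)=\lim_n\frac1n\log N(f,\fU,n),\qquad \htop(f)=\sup_{\fU}h(f,\fU).
\]
The comparison between covers and entourages in~\cite[\S1.3]{FTX} applies without change, so this is the entropy defined there.

\begin{lemma}\label{lem:dense}
Let $\fU'$ be a finite open cover such that the closure of each of its elements lies in an element of $\fU$. If $N$ words in $\fU'$ code all points of a dense subset of $U_n(f)^{\an}$, then $N(f,\fU,n)\le N$.
\end{lemma}

\begin{proof}
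The points coded by the closures of these words form a closed subset of $U_n(f)^{\an}$.
\end{proof}

Such a cover $\fU'$ always exists since $X^{\an}$ is compact. By Baire's theorem, the complement of countably many proper subvarieties of a variety $X$ is dense in $X^{\an}$. We call its points \emph{very general}, the subvarieties being understood from the context. To bound the entropy from above, it is thus enough to code very general points.

We shall use two facts from~\cite[\S1.5 and Appendix~A]{FTX}. If a surjective morphism semi-conjugates $f$ to $g$, then $\htop(f)\ge\htop(g)$. If $K/k$ is a complete extension, then $X_K^{\an}\to X^{\an}$ is surjective and $\htop(f_K)\ge\htop(f)$.

Suppose that $k$ is non-Archimedean and $X\subset\p^M$. A homogeneous polynomial $G$ of degree $m$ defines a continuous function on $X^{\an}$ by
\[
\|G\|(x)=|G(x)|/\max_i|x_i|^m.
\]
These functions separate points. By compactness they generate the topology.

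\subsection{Birational entropy}
A \emph{birational model} of a variety $X$ is a projective variety $X'$ equipped with a birational map to $X$. We write $f_{X'}$ for the induced self-map, and set
\[
\hbir(f)=\sup_{X'}\htop(f_{X'}).
\]
Any two birational models are dominated by a third. We may therefore restrict the supremum to the models dominating a given one.

\subsection{Relative dynamical degrees}\label{sec:reldeg}
Let $f,g,\pi$ be as in Theorem~\ref{thm:relative}. Assume that $\pi$ is a morphism, let $e=\dim X-\dim Y$, and fix an ample line bundle $L$ on $X$. Let $\eta$ be a geometric generic point of $Y$, and let $X_j$ be the fiber of $\pi$ over $g^j(\eta)$. Then $f^n$ induces a dominant rational map $X_j\dashrightarrow X_{j+n}$. For $0\le i\le e$ we compute on its graph the intersection number
\[
\deg_i(f^n|\pi)=(p^*L^{e-i}\cdot q^*L^i),
\]
where $p$ and $q$ are the two projections. It does not depend on $j$, since $g^j(\eta)$ is again a geometric generic point. The limit
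\[
\la_i(f|\pi)=\lim_n\deg_i(f^n|\pi)^{1/n}\ge1
\]
exists, and is independent of $L$ and of the birational models; see~\cite{DN,Tru,Dan}.

We shall need the following form of Siu's inequalities, for which we refer to~\cite[Theorem~3.4.3]{Dan} and~\cite[Theorem~3.5]{JL}. There is a constant $S_e$ such that, for all nef classes $\alpha,\beta,\gamma_1,\dots,\gamma_{e-i}$ on a projective variety of dimension $e$ with $(\beta^e)>0$,
\begin{equation}\label{eq:siu}
(\alpha^i\cdot\gamma_1\cdots\gamma_{e-i})\le S_e\,\frac{(\alpha^i\cdot\beta^{e-i})}{(\beta^e)}\,(\beta^i\cdot\gamma_1\cdots\gamma_{e-i}).
\end{equation}

\section{Gromov's upper bound along a fibration}\label{sec:relative}

In this section we prove Theorem~\ref{thm:relative}. We first code the points of a subscheme of $X^n$, and then those of a family of subschemes. Throughout, $L$ is a very ample line bundle on $X$, and $L_n=\sum_{j=0}^{n-1}\pr_j^*L$ on $X^n$.

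\subsection{Coding a subscheme}
The next lemma is the counting argument of~\cite{Gro} and~\cite[\S2]{FTX}. We give the proof because we need the constant to be uniform in the subscheme and in its field of definition.

\begin{lemma}\label{lem:count}
Let $X$ be a projective $k$-scheme, $\fU$ a finite open cover of $X^{\an}$, and $e\ge0$. There is a constant $C$ with the following property. For any $n\ge1$, any complete extension $F/k$ and any closed subscheme $W\subset X_F^n$ of pure dimension $e$, the image of $W^{\an}$ in $(X^{\an})^n$ can be coded by at most $C\,(L_n^e\cdot W)$ words.
\end{lemma}

\begin{proof}
Embed $X$ in $\p^M$ using $L$. Suppose first that $k=\C$. Use the Fubini--Study metric on $X$ and the supremum metric on $X^n$, and choose $\e>0$ such that every ball of radius $\e$ in $X$ lies in an element of $\fU$. Let $S$ be a maximal $\e$-separated subset of $W$. Then $W$ is coded by $\#S$ words. The balls of radius $\e/2$ centered on $S$ are disjoint. By Lelong's inequality, each of them contains a part of $W$ of volume at least $c>0$, where $c$ does not depend on $n$ or $W$. The total volume of $W$ is at most a fixed multiple of $(L_n^e\cdot W)$, which proves the claim.

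Suppose now that $k$ is non-Archimedean. Any two complete extensions of $k$ embed in a third, and base change is surjective on analytifications. We may thus assume that $k$ and $F$ are algebraically closed and non-trivially valued. We may also assume that $W$ is integral.

Since $|k^*|$ is dense in $\R_{>0}$, we can refine $\fU$ so that each of its elements is a finite intersection of sets $\{\|G\|<1\}$ and $\{\|G\|>1\}$. For each polynomial $G$ that occurs, of degree $m$ say, consider the morphism
\[
X\to\p^{M+1},\qquad x\mapsto[G(x):x_0^m:\dots:x_M^m].
\]
Together with the inclusion in $\p^M$, these morphisms embed $X$ in a product $\mathbf P$ of projective spaces. The bundle $\mathcal O(1,\dots,1)$ restricts to $L^{\otimes a}$ for some $a\ge 1$. The condition $\|G\|<1$ says that the reduction lies in a coordinate hyperplane, and the condition $\|G\|>1$ says that it equals $[1:0:\dots:0]$. Each $U\in\fU$ is therefore the set of points of $X^{\an}$ whose reduction lies in some Zariski closed subset $S_U$ of the special fiber of $\mathbf P$.

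Take the closure of $W$ in $\mathbf P^n$ over the valuation ring of $F$. It is flat, so its special fiber $W_s$ has pure dimension $e$ and degree $a^e(L_n^e\cdot W)$; see~\cite[\S2.2]{FTX}. Hence $W_s$ has at most $a^e(L_n^e\cdot W)$ irreducible components. The reduction map $W^{\an}\to W_s$ is surjective~\cite[Proposition~2.4.4]{Ber}. For each component $T$ and each $j$, the irreducible set $\pr_j(T)$ thus lies in the union of the sets $S_U$, and so in one of them, say $S_{U_j}$. The word $(U_0,\dots,U_{n-1})$ codes every point of $W^{\an}$ that reduces into $T$.
\end{proof}

\subsection{Coding a family}

\begin{proposition}\label{prop:family}
Let $X,\fU,e,C$ be as in Lemma~\ref{lem:count}. Let $Y$ be a projective $k$-scheme, and let $\Gamma\subset X^n\times Y$ be a closed subscheme whose fibers over $Y$ have pure dimension $e$ and $L_n$-degree at most $d$.

Then $Y^{\an}$ has a finite open cover $\fV$ such that, for each $V\in\fV$, the points of $\Gamma^{\an}$ lying over $V$ can be coded by at most $Cd$ words.
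\end{proposition}

\begin{proof}
The fiber of $\Gamma^{\an}$ over $y\in Y^{\an}$ is the analytification of a subscheme of $X^n$ defined over the completed residue field of $y$. By Lemma~\ref{lem:count} it is coded by at most $Cd$ words. The points of $\Gamma^{\an}$ that are not coded by these words form a compact set. Its image in $Y^{\an}$ is closed and does not contain $y$. The same words therefore work over a neighborhood of $y$, and we conclude by compactness of $Y^{\an}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relative}}
Every birational model of $Y$ is the target of a surjective morphism from a birational model of $X$. This gives $\hbir(g)\le\hbir(f)$.

For the other inequality, we may replace $X$ by any birational model on which $\pi$ is a morphism, and it is enough to bound $\htop(f)$. Let $\Gamma_n\subset X^n$ be the closure of the set of tuples $(x,f(x),\dots,f^{n-1}(x))$. We map it to $Y$ by $\pi\circ\pr_0$, and let $d_n$ be the $L_n$-degree of the generic fiber. Write $\Lambda=\max_i\la_i(f|\pi)$.

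\begin{lemma}\label{lem:degree}
We have $\limsup_n\frac1n\log d_n\le\log\Lambda$.
\end{lemma}

We prove the lemma below. Fix $n$ and a finite open cover $\fU$ of $X^{\an}$, and choose $\fU'$ as in Lemma~\ref{lem:dense}. The family $\Gamma_n$ is flat over a dense open set $Y^0\subset Y$, and so defines a morphism from $Y^0$ to a Hilbert scheme of $X^n$. The closure of the graph of this morphism is a birational model $Y'$ of $Y$. Over $Y'$, the family extends to a flat family $\Gamma'\subset X^n\times Y'$. Its fibers have pure dimension $e$ and degree $d_n$.

Apply Proposition~\ref{prop:family} to $\Gamma'$ and $\fU'$, and let $\fV$ be the resulting cover of $(Y')^{\an}$. Let $x\in X^{\an}$ be very general, and set $x_j=f^j(x)$ and $y_j=\pi(x_j)$. Then $(y_j)$ is an orbit of $g_{Y'}$ avoiding its indeterminacy locus. For every $l\ge0$, the block $(x_{ln},\dots,x_{ln+n-1})$ comes from a point of $(\Gamma')^{\an}$ lying over $y_{ln}$. Once we know an element of $\fV$ containing $y_{ln}$, at most $Cd_n$ words are needed for this block. Hence
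\[
N(f,\fU,mn)\le N(g_{Y'},\fV,mn)\,(Cd_n)^m\qquad\text{for all }m\ge1.
\]
Letting $m\to\infty$, we obtain
\begin{equation}\label{eq:bowen}
h(f,\fU)\le\htop(g_{Y'})+\frac1n\log(Cd_n)\le\hbir(g)+\frac1n\log(Cd_n).
\end{equation}
The constant $C$ does not depend on $n$. The theorem follows from Lemma~\ref{lem:degree} by letting $n\to\infty$.
\qed

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
We adapt the computation made in~\cite[\S2.5]{FTX} when $Y$ is a point. The geometric generic fiber of $\Gamma_n$ is a variety $W\subset X_0\times\dots\times X_{n-1}$ of dimension $e$, with the notation of \S\ref{sec:reldeg}. Set $\om_j=\pr_j^*L|_W$. These classes are nef, and $(\om_j^e)>0$ since $W\to X_j$ is generically finite.

Fix $\e>0$. For $j<l$, the projection formula gives
\[
\frac{(\om_l^i\cdot\om_j^{e-i})}{(\om_j^e)}=\frac{\deg_i(f^{l-j}|\pi)}{(L^e\cdot X_0)}\le C_\e(\Lambda+\e)^{l-j},
\]
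where $C_\e\ge1$ does not depend on $n,i,j,l$.

Consider a monomial $(\om_{j_1}\cdots\om_{j_e})$. Let $l>0$ be the largest index that occurs, with exponent $i$. Let $j$ be the next largest index, or $j=0$ if there is no other. By~\eqref{eq:siu}, replacing $\om_l^i$ by $\om_j^i$ costs at most a factor $S_eC_\e(\Lambda+\e)^{l-j}$. After at most $e$ such steps we reach $(\om_0^e)=(L^e\cdot X_0)$, and the exponents $l-j$ add up to at most $n$. Every monomial is thus $O((\Lambda+\e)^n)$. Since $d_n=(\om_0+\dots+\om_{n-1})^e$ is a sum of $n^e$ monomials, the lemma follows.
\end{proof}

\section{Invariance under base change}\label{sec:base}

From now on $k$ is non-Archimedean. We fix a complete extension $K/k$.

\subsection{Scalars as variables}
A point $t\in K^r$ defines a continuous map
\[
\iota_t\colon(\p^M_K)^{\an}\to(\p^M\times\p^r)^{\an},\qquad x\mapsto(x,t),
\]
where the target is an analytification over $k$.

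\begin{lemma}\label{lem:scalars}
Let $Z\subset\p^M_K$ be a closed subscheme and $\fU$ a finite open cover of $Z^{\an}$. There exist $r$, a point $t\in K^r$ and a finite open cover $\fU^\sharp$ of $(\p^M\times\p^r)^{\an}$ whose pull-back to $Z^{\an}$ under $\iota_t$ refines $\fU$. We may require any given finite subset of $K$ to appear among the coordinates of $t$.
\end{lemma}

\begin{proof}
Refine $\fU$ so that each element is defined by finitely many conditions $\|G\|\in I$, where $G$ has coefficients in $K$ and $I$ is an open interval. Let $t$ list these coefficients and the prescribed elements. If we replace the coefficients by the corresponding coordinates on $\A^r$, the same conditions define open subsets of $(\p^M\times\A^r)^{\an}$. They cover the compact set $\iota_t(Z^{\an})$. We obtain $\fU^\sharp$ by adding the complement of this set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}
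We only need to prove $\htop(f_K)\le\htop(f)$. Embed $X$ in $\p^M$, and apply Lemma~\ref{lem:scalars} to a finite open cover $\fU$ of $X_K^{\an}$. Restrict $\fU^\sharp$ to $(X\times\p^r)^{\an}$. Since $\iota_t\circ f_K=(f\times\id)\circ\iota_t$, we have
\[
h(f_K,\fU)\le h(f\times\id,\fU^\sharp).
\]
Fix $n$. As $f$ is regular, the formula
\[
(x,t')\mapsto\bigl((x,t'),(f(x),t'),\dots,(f^{n-1}(x),t'),\,x\bigr)
\]
defines a closed embedding of $X\times\p^r$ in $(X\times\p^r)^n\times X$. Every fiber of its image over $X$ is a copy of $\p^r$. For the polarization $\mathcal O(1,1)$ of $X\times\p^r$, this fiber has degree $n^r$.

Proposition~\ref{prop:family} gives a finite open cover $\fV$ of $X^{\an}$. Cutting orbits into blocks of length $n$ as before, we get
\[
N(f\times\id,\fU^\sharp,mn)\le N(f,\fV,mn)\,(Cn^r)^m,
\]
with $C$ independent of $m$ and $n$. Therefore $h(f_K,\fU)\le\htop(f)+\frac1n\log(Cn^r)$, and we let $n\to\infty$.
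\qed

\subsection{Proof of Theorem~\ref{thm:bir}}
Applying $\htop(f_K)\ge\htop(f)$ to each birational model of $X$ gives $\hbir(f_K)\ge\hbir(f)$.

Conversely, let $Z\subset\p^M_K$ be a birational model of $X_K$ and $\fU$ a finite open cover of $Z^{\an}$. Choose $\fU'$ as in Lemma~\ref{lem:dense}. The birational map $X_K\dashrightarrow Z$ has the form $[P_0:\dots:P_M]$, where the $P_i$ are polynomials over $K$ in homogeneous coordinates on $X$. Apply Lemma~\ref{lem:scalars} to $\fU'$, including the coefficients of the $P_i$ among the coordinates of $t$.

Letting these coefficients vary gives a rational map $X\times\p^r\dashrightarrow\p^M$ defined over $k$. It is regular on the open set $O\subset X\times\A^r$ where the $P_i$ do not all vanish. The closure $Z'$ of its graph is a birational model of $X\times\p^r$ containing $O$, and it has a projection to $\p^M\times\p^r$.

Let $z\in Z^{\an}$ be very general, and let $x\in X_K^{\an}$ be the corresponding point. All points $(f^j(x),t)$ lie in $O$, and they form an orbit of $(f\times\id)_{Z'}$ avoiding its indeterminacy locus. Their projections to $(\p^M\times\p^r)^{\an}$ are the points $\iota_t(f_Z^j(z))$. Pulling back $\fU^\sharp$ to $Z'$, we deduce that
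\[
h(f_Z,\fU)\le\htop((f\times\id)_{Z'})\le\hbir(f\times\id).
\]
The relative dynamical degrees of $f\times\id$ over $X$ are equal to $1$. Hence $\hbir(f\times\id)=\hbir(f)$ by Theorem~\ref{thm:relative}.
\qed

\subsection{Large ground fields}
The conjecture can only fail when some values of the parameter $t$ have no counterpart in $k$.

\begin{proposition}
Suppose that $k$ is algebraically closed and spherically complete, that $|k^*|=\R_{>0}$, and that the residue field of $k$ is uncountable. Then $\htop(f_K)=\htop(f)$ for every dominant rational map $f$ over $k$ and every complete extension $K/k$.
\end{proposition}

\begin{proof}
Choose a countable subfield $k_0\subset k$ over which $X$ and $f$ are defined. A finite open cover $\fU$ of $X_K^{\an}$ is refined by the pull-back of a cover defined over the closure $K_0$ of $k_0(t_1,\dots,t_r)$, for suitable $t_i\in K$. Thus $h(f_K,\fU)\le\htop(f_{K_0})$. It suffices to embed $K_0$ isometrically in $k$ over $k_0$, since this gives $\htop(f_{K_0})\le\htop(f)$.

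We adjoin the $t_i$ one at a time, taking the completed algebraic closure at each step. We must check that if $k_1\subset k$ is the completed algebraic closure of a countable field, then every point of the Berkovich affine line over $k_1$ is induced by an element of $k$. This is clear for points of type 1. For type 2 it holds because the residue field of $k_1$ is countable, for type 3 because $|k^*|=\R_{>0}$, and for type 4 by spherical completeness.
\end{proof}

\section{A birational map whose entropy jumps}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. Fix $\vp\in k$ with $0<|\vp|<1$. On any complete extension of $k$ we use the valuation $v=\log|\cdot|/\log|\vp|$, so that $v(\vp)=1$ and $v(k^*)\subset\Q$. The letter $F$ denotes a complete algebraically closed extension of $k$.

\subsection{The map}
Consider the pencil of cubics
\[
E_z\colon\quad y^2+xy+\vp y=x^3+zx^2
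\]
with the marked point $P=(0,0)$. Its usual invariants are
\begin{equation}\label{eq:disc}
c_4=(1+4z)^2-24\vp,\qquad \Delta=\vp^2\bigl(\vp(1+36z)-27\vp^2-z(1+4z)^2\bigr).
\end{equation}
In particular the generic member is smooth, in any characteristic. We view $z=(y^2+xy+\vp y-x^3)/x^2$ as a rational function of $(x,y)$. Translation by $P$ is a birational map of the plane that preserves $z$. It is given by
\begin{equation}\label{eq:transl}
x'=-\vp y/x^2,\qquad y'=-(1+y/x)\,x'-\vp.
\end{equation}
We define a birational map $\Phi$ of $\A^6$ by
\[
\Phi(x,y,u,s,a,b)=\bigl(x',\ y',\ \vp^{-2}z^3xu,\ \vp s,\ \vp^{-2}a(a-1)-b,\ a\bigr).
\]
It is the product of a map $\Phi_0$ in the variables $(x,y,u,s)$ and a H\'enon map in the variables $(a,b)$. Let $X=(\p^1)^6$, with coordinates $c^1,\dots,c^6$, and define $\Psi\colon\A^6\dashrightarrow X$ by
\[
\Psi=\bigl(s,\ sx,\ sy,\ su,\ s(1-\vp b),\ z+w\bigr),\qquad w=\vp^2\,\frac{u}{(1+u)^2}\,\frac{a}{1-\vp a}.
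\]
The first five coordinates determine $s,x,y,u,b$, and the last one then determines $a$. So $\Psi$ is birational. More precisely, it is a local isomorphism wherever $s,x,u,1+u$ and $1-\vp a$ are non-zero. Our example is
\[
f=\Psi\circ\Phi\circ\Psi^{-1}\colon X\dashrightarrow X.
\]
We shall repeatedly use that
\begin{equation}\label{eq:w}
v(w)\ge1+|v(u)|\qquad\text{when }v(u)\ne0\text{ and }v(a)\ne-1.
\end{equation}

Start from the identity on the $z$-line, and add successively the elliptic curve, the variable $u$ and the variable $s$. At each step the fibers are curves and the map is birational between fibers, so the relative dynamical degrees are equal to $1$. The dynamical degrees of the H\'enon map are $1,2,1$. Theorem~\ref{thm:relative} therefore gives, over any complete extension of $k$,
\begin{equation}\label{eq:upper}
\hbir(\Phi_0)=0\qquad\text{and}\qquad\hbir(f)\le\log2.
\end{equation}
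The product formula for dynamical degrees~\cite{DN,Tru,Dan} shows in the same way that $\max_i\la_i(f)=2$.

We write $(x_j,y_j,u_j,s_j,a_j,b_j)_{j\in\Z}$ for an orbit of $\Phi$ with coordinates in $F$, and $c_j=(c^1_j,\dots,c^6_j)$ for its image under $\Psi$. A very general point of $X^{\an}$ gives rise to such an orbit, for which $E_z$ is smooth and none of the functions appearing above has a zero or a pole.

We say that a real sequence indexed by an interval of $\Z$ is \emph{$(R,C)$-escaping} if, after deleting at most $C$ terms, all its terms have absolute value greater than $R$ and its sign changes at most $C$ times.

\subsection{The horseshoe}
Since $b_j=a_{j-1}$, the H\'enon factor amounts to the recurrence
\begin{equation}\label{eq:henon}
a_{j+1}+a_{j-1}=\vp^{-2}a_j(a_j-1).
\end{equation}
The next lemma is standard; compare~\cite{ADP}.

\begin{lemma}\label{lem:henon}
\leavevmode
\begin{enumerate}
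\item[(i)] For any $\sigma\in\{0,1\}^\Z$, there is a solution of~\eqref{eq:henon} in $k$ such that $v(a_j-\sigma_j)\ge2$ for all $j$.
\item[(ii)] Along any orbit, $v(a_j)=-1$ for at most three indices $j$. For any $R>0$ the sequence $v(c^5_j)$ is $(R,C)$-escaping, with $C$ depending only on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map
\[
(a_j)\mapsto\Bigl(\sigma_j+\vp^2\,\frac{a_{j+1}+a_{j-1}}{a_j-1+\sigma_j}\Bigr)
\]
is a contraction of the space of sequences with $v(a_j-\sigma_j)\ge2$. Its fixed point proves (i).

For (ii), set $\tau_j=-v(a_j)$ and
\[
I^\pm=\{j,\ \tau_j>0\text{ and }\tau_j\ge\tau_{j\mp1}\}.
\]
For $j\in I^\pm$, equation~\eqref{eq:henon} gives $\tau_{j\pm1}=2\tau_j+2$. So $I^-$ is an initial segment of $\Z$ and $I^+$ is a final segment, and they are disjoint. Let $I^0$ be the interval between them. If $\tau_j>0$ for some $j\in I^0$, then $j\pm1\in I^\pm$ and $I^0=\{j\}$.

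Delete the last point of $I^-$, the first point of $I^+$, and $I^0$ if it is a single point. On what remains we have $\tau_j>2$ on $I^\pm$ and $\tau_j\le0$ on $I^0$. This proves the first assertion. Moreover,
\[
v(c^5_{j+1})=v(s_1)+j-\max\{0,\tau_j-1\}
\]
is monotone with steps of size at least $1$ on each of the three remaining intervals. This proves the second one.
\end{proof}

\subsection{The drift of $u$}
Fix $z\in F^*$ such that $E_z$ is smooth, and put $\zeta=v(z)$. Write $Q_j=(x_j,y_j)=Q_0+jP$, and assume that $x_j\in F^*$ and $u_j\in F^*$ for all $j$.

Set $\mu=1$ if $\zeta\ge0$, and choose $\mu$ with $\mu^2=z$ otherwise. In the coordinates $\tilde x=x/\mu^2$ and $\tilde y=y/\mu^3$, the curve has the integral equation
\[
\tilde y^2+\alpha_1\tilde x\tilde y+\alpha_3\tilde y=\tilde x^3+\alpha_2\tilde x^2,\qquad \alpha_1=\mu^{-1},\quad\alpha_2=z\mu^{-2},\quad\alpha_3=\vp\mu^{-3}.
\]
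For $Q\in E_z(F)$ we set $D(Q)=\max\{0,-v(\tilde x(Q))\}$, which is $+\infty$ at the origin. The points with $D>0$ form the formal group of the equation, and $D$ is twice the valuation of the parameter $\tilde x/\tilde y$; see~\cite[\S VII.2]{Sil1}. Each set $\{D\ge r\}$ with $r>0$ is therefore a subgroup, and
\begin{equation}\label{eq:ultra}
D(Q-Q')=\min\{D(Q),D(Q')\}\qquad\text{if }0<D(Q)\ne D(Q')>0.
\end{equation}
Write $D_j=D(Q_j)$. Since $D(P)=0$, the numbers $D_{j-1}$ and $D_j$ are never both positive. We define $A_j$ by
\begin{equation}\label{eq:A}
v(u_j)=A_j+\tfrac12(D_j-D_{j-1}).
\end{equation}

When $0<\zeta<1$, we set
\[
\ell=2+\zeta,\qquad\delta(\zeta)=3\zeta-1-\frac1{2+\zeta}.
\]
The function $\delta$ is strictly increasing on $(0,1)$, and it vanishes at the irrational number
\[
\zeta_*=\frac{\sqrt{61}-5}{6}.
\]
Let $\varphi\colon\R/\ell\Z\to[0,1]$ be the continuous function with $\varphi(0)=0$ that has slope $1-1/\ell$ on $[0,1]$ and slope $-1/\ell$ on $[1,\ell]$.

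\begin{lemma}\label{lem:drift}
\leavevmode
\begin{enumerate}
\item[(i)] If $\zeta\le0$ then $A_{j+1}-A_j\le-1$, and if $\zeta\ge1$ then $A_{j+1}-A_j\ge1$.
\item[(ii)] If $0<\zeta<1$, there is a surjective homomorphism $\theta\colon E_z(F)\to v(F^*)/\ell\Z$, depending only on $E_z$, such that $\theta(P)=1$ and such that $D(Q)>0$ implies $\theta(Q)=0$. Writing $\theta_j=\theta(Q_0)+j$, we have
\[
A_j=A+j\,\delta(\zeta)-\varphi(\theta_j)
\]
for some $A\in\R$. Moreover $v(x_j)\in[0,1]$ whenever $D_{j-1}=D_j=D_{j+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the addition law, $\tilde x_{j-1}$ and $\tilde x_{j+1}$ are the roots of the polynomial
\[
\tilde x_j^2\,T^2-\alpha_3(\alpha_1\tilde x_j+\alpha_3)\,T-\alpha_3^2(\tilde x_j+\alpha_2).
\]
By Gauss's lemma, the least valuation $m_j$ of its coefficients is equal to $2v(\tilde x_j)-D_{j-1}-D_{j+1}$. Setting $\eta_j=D_j+m_j/2$, we get
\begin{equation}\label{eq:eta}
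v(\tilde x_j)=\eta_j+\tfrac12(D_{j+1}-2D_j+D_{j-1}).
\end{equation}
Since $u_{j+1}=\vp^{-2}z^3x_ju_j$, it follows that
\begin{equation}\label{eq:incr}
A_{j+1}-A_j=\eta_j+\min\{\zeta,0\}+3\zeta-2.
\end{equation}

If $v(\tilde x_j)<0$, then $m_j=2v(\tilde x_j)$ and $\eta_j=0$. If $v(\tilde x_j)\ge0$, then $0\le\eta_j\le v(\tilde x_j)$. If moreover $v(\tilde x_j)>v(\alpha_3)$, then the middle coefficient has valuation $2v(\alpha_3)$. In all cases $0\le\eta_j\le v(\alpha_3)$. We have $v(\alpha_3)=1$ when $\zeta\ge0$ and $v(\alpha_3)=1-3\zeta/2$ when $\zeta<0$, so~\eqref{eq:incr} gives (i). When $\zeta\ge0$, the same inspection of the coefficients gives the exact value
\begin{equation}\label{eq:clamp}
\eta_j=\min\{1,\max\{0,v(x_j)\}\}.
\end{equation}
Together with~\eqref{eq:eta}, this proves the last assertion of (ii).

Suppose now that $0<\zeta<1$. By~\eqref{eq:disc} we have $v(c_4)=0$ and $v(\Delta)=\ell$. Hence $E_z$ is isomorphic to a Tate curve $F^*/q^\Z$ with $v(q)=\ell$; see~\cite{Tat} or~\cite[\S V.3]{Sil2}. Let $\theta$ be induced by the valuation on $F^*$, and let $\|\theta\|\in[0,\ell/2]$ denote the distance from $\theta$ to $0$ in $\R/\ell\Z$. The Weierstrass coordinates $\mathsf X,\mathsf Y$ of the point with parameter $t\in F^*$ satisfy
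\[
\mathsf X=\sum_{n\in\Z}\frac{q^nt}{(1-q^nt)^2}-2\sum_{n\ge1}\frac{nq^n}{1-q^n},\qquad
2\mathsf Y+\mathsf X=\sum_{n\in\Z}\frac{q^nt(1+q^nt)}{(1-q^nt)^3}.
\]
We read from these series that:
\begin{itemize}
\item if $\theta=0$, then $v(\mathsf X)\le0$ and the point has non-singular reduction;
\item if $0<\|\theta\|<\ell/2$, then $v(\mathsf X)=v(2\mathsf Y+\mathsf X)=\|\theta\|$;
\item if $\|\theta\|=\ell/2$, then $v(\mathsf X)\ge\ell/2$ and $v(2\mathsf Y+\mathsf X)\ge\ell/2$.
\end{itemize}
Both Weierstrass equations are integral, and their discriminants have the same valuation. They thus differ by an integral change of coordinates whose scaling factor $\gamma$ is a unit~\cite[proof of Proposition~VII.1.3]{Sil1}. In particular
\[
x(Q)=\gamma^2\bigl(\mathsf X(Q)-\mathsf X(P)\bigr),\qquad 2y+x+\vp=\gamma^3(2\mathsf Y+\mathsf X).
\]
The point $P$ has singular reduction, and $2y+x+\vp$ has valuation $1<\ell/2$ at $P$. So $\|\theta(P)\|=v(\mathsf X(P))=1$. Changing the sign of $\theta$ if necessary, we get $\theta(P)=1$. It also follows that $D(Q)>0$ implies $\theta(Q)=0$, and that~\eqref{eq:clamp} becomes $\eta_j=\min\{1,\|\theta_j\|\}$.

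Finally, $\varphi(\theta+1)-\varphi(\theta)=\max\{0,1-\|\theta\|\}-1/\ell$ for all $\theta$. Therefore
\[
\eta_j=1-\frac1\ell-\bigl(\varphi(\theta_{j+1})-\varphi(\theta_j)\bigr),
\]
and (ii) follows from~\eqref{eq:incr}.
\end{proof}

We deduce two statements, according to whether $\zeta$ is far from $\zeta_*$ or close to it.

\begin{lemma}\label{lem:far}
For any $\rho,R>0$ there is a constant $C$ such that, if $|\zeta-\zeta_*|\ge\rho$, then for all $n\ge1$
\[
\#\{0\le j<n,\ |v(u_j)|\le R\}\le C\sqrt n.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:drift} there is $\kappa>0$, depending only on $\rho$, such that $|A_i-A_j|\ge\kappa|i-j|-1$. Choose an integer $p$ with $\kappa p>2R+1$. It is enough to bound the set $J$ of those indices in the statement that lie in a given class modulo $p$. For distinct $i,j\in J$ we have $|A_i-A_j|>2R$.

By~\eqref{eq:A}, at most one $j\in J$ satisfies $D_j=D_{j-1}=0$. Let $J'=\{j\in J,\ D_j>0\}$. On $J'$ we have $|A_j+D_j/2|\le R$, so the numbers $D_j$ with $j\in J'$ are pairwise distinct. For $i<j$ in $J'$, equation~\eqref{eq:ultra} gives
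\[
\min\{D_i,D_j\}=D((j-i)P).
\]
The difference $j-i$ thus determines one element of the pair $\{i,j\}$, and each difference comes from at most two pairs. Hence $\binom{\#J'}{2}\le2n$. The indices $j\in J$ with $D_{j-1}>0$ are counted in the same way.
\end{proof}

\begin{lemma}\label{lem:near}
For any $m\ge1$ there is $\rho>0$ such that the following holds when $|\zeta-\zeta_*|<\rho$. We have $0<\zeta<1$ and $|\delta(\zeta)|\le1/2$. In any interval of $m$ consecutive integers, all but at most six indices $j$ satisfy
\[
v(x_j)\in[0,1],\qquad v(y_j)\in[-1,2],\qquad v(u_j)=A_j\ne0.
\]
\end{lemma}

\begin{proof}
Since $2+\zeta_*$ is irrational, there is $\kappa>0$ such that, for all $\zeta$ close to $\zeta_*$, any $m+3$ consecutive points $\theta_j$ are at mutual distance at least $\kappa$. Choose $\rho$ so small that this holds, together with $0<\zeta<1$, $|\delta(\zeta)|\le1/2$ and $3m|\delta(\zeta)|<\kappa$.

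Among $m+3$ consecutive indices, at most one has $D_j>0$. After deleting four indices from our interval, we may thus assume that $D_{j-1}=D_j=D_{j+1}=D_{j+2}=0$. Then $v(u_j)=A_j$, and $v(x_j)$ and $v(x_{j+1})$ lie in $[0,1]$. By~\eqref{eq:transl}, $v(y_j)=v(x_{j+1})+2v(x_j)-1$ lies in $[-1,2]$.

Suppose that $A_j$ vanishes at three indices of the interval. For two of them, say $i$ and $j$, the points $\theta_i$ and $\theta_j$ lie on the same arc $[0,1]$ or $[1,\ell]$. The slopes of $\varphi$ are at least $1/3$ in absolute value, so
\[
\kappa/3\le|\varphi(\theta_i)-\varphi(\theta_j)|=|i-j|\,|\delta(\zeta)|<\kappa/3.
\]
This is a contradiction.
\end{proof}

\subsection{The entropy over $k$}
We prove that $\htop(f)=0$. Fix a finite open cover $\fU$ of $X^{\an}$. By Lemma~\ref{lem:dense}, it is enough to show that very general points can be coded by $e^{o(n)}$ words of length $n$. We begin with two remarks on the topology of $X^{\an}$.

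First, since $\zeta_*$ is irrational and $v(k^*)\subset\Q$, the monomials of a polynomial in $k[T]$ have distinct valuations at any point where $v(T)=\zeta_*$. The Berkovich line over $k$ thus contains exactly one such point. This is the only place where we use the assumption on $k$. For each $\mathbf e\in\{0,\infty\}^5$, there is then a unique point of $X^{\an}$ whose first five coordinates are $\mathbf e$ and at which $v(c^6)=\zeta_*$. By compactness, we can choose $R$ large and $\rho_0$ small so that the following holds.
\begin{itemize}
\item[(a)] Each of the $32$ sets defined by $|v(c^6)-\zeta_*|<\rho_0$ and by $\pm v(c^i)>R$ for $1\le i\le5$, with prescribed signs, lies in an element of $\fU$.
\end{itemize}

Second, the topology of $X^{\an}$ is generated by the functions $\|G\|$ attached to multihomogeneous polynomials with integral coefficients. These functions are $1$-Lipschitz on $X(F)$ for the maximum of the chordal distances. By compactness, there are finitely many of them and a number $r>0$ such that any set on which they all oscillate by at most $3r$ lies in an element of $\fU$. Let $\fV$ be a finite open cover on whose elements they oscillate by at most $r$. Increasing $R$ so that $|\vp|^R\le r$, we obtain the following.
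\begin{itemize}
\item[(b)] For each $V\in\fV$ there is $U\in\fU$ with this property: if two points of some $X(F)$ are at distance at most $|\vp|^R$ and the first one maps to $V$, then the second one maps to $U$.
\end{itemize}

Fix $m\ge1$, and choose $\rho\le\rho_0$ as in Lemma~\ref{lem:near}. The number $\zeta$ is constant along each orbit, so we may treat two families of orbits separately.

\subsubsection*{Orbits with $|\zeta-\zeta_*|<\rho$}
Consider an interval of $m$ consecutive times. We have $v(s_j)=v(s_0)+j$. By Lemmas~\ref{lem:drift} and~\ref{lem:near}, apart from six terms, each sequence $v(c^i_j)$ with $1\le i\le4$ stays within distance $2$ of an affine function of $j$ of slope at least $1/2$. Together with Lemma~\ref{lem:henon}, this shows that the five sequences $v(c^1_j),\dots,v(c^5_j)$ are $(R,C)$-escaping, with $C$ independent of $m$.

Apart from nine indices, we also have $v(u_j)\ne0$ and $v(a_j)\ne-1$. Then~\eqref{eq:w} gives $v(w_j)\ge1>\zeta$, so that $v(c^6_j)=\zeta$.

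By (a), outside a bounded number of times, the point $c_j$ lies in an element of $\fU$ determined by five signs, each of which changes a bounded number of times. The interval is therefore coded by one of at most $(C'm)^{C'}$ words, where $C'$ does not depend on $m$. Orbits of length $n$ in this family need at most $(C'm)^{C'\lceil n/m\rceil}$ words.

\subsubsection*{Orbits with $|\zeta-\zeta_*|\ge\rho$}
Let $Z\subset(\p^1)^5$ be the closure of the image of $(s,sx,sy,su,z)$. This is a birational model of the space of variables $(x,y,u,s)$. By~\eqref{eq:upper}, the map induced by $\Phi_0$ on $Z$ has zero entropy. Inserting $0$ or $\infty$ as the fifth coordinate gives two morphisms $\iota_0,\iota_\infty\colon Z\to X$. Let $\fV_Z$ be a finite open cover of $Z^{\an}$ refining the pull-backs of $\fV$ under both. Very general orbits $(p_j)$ of length $n$ in $Z$ are coded by $e^{o(n)}$ words in $\fV_Z$.

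By Lemmas~\ref{lem:henon} and~\ref{lem:far}, all but $O(\sqrt n)$ indices $0\le j<n$ satisfy
\[
|v(u_j)|>R,\qquad v(a_j)\ne-1,\qquad|v(c^5_j)|>R,
\]
and the sign of $v(c^5_j)$ changes $O(1)$ times along these indices. The implied constants do not depend on the orbit. At such an index,~\eqref{eq:w} shows that $c_j$ is within distance $|\vp|^R$ of $\iota_0(p_j)$ or of $\iota_\infty(p_j)$, according to the sign of $v(c^5_j)$.

By (b), a word coding $(c_j)$ is determined by a word coding $(p_j)$, the pattern of signs, the set of exceptional times, and an element of $\fU$ for each exceptional time. This family is thus coded by $e^{o(n)}\,e^{O(\sqrt n\log n)}=e^{o(n)}$ words.

\medskip

Altogether, the growth rate of the number of words is at most $C'\log(C'm)/m$. Letting $m\to\infty$, we obtain $\htop(f)=0$.

\subsection{The entropy over $K$}
Let $K$ be any complete extension of $k$ containing an element $z_*$ with $v(z_*)=\zeta_*$. For example, one can complete $k(z_*)$ for the corresponding Gauss norm. Choose $F\supset K$ with $v(F^*)=\R$.

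The curve $E_{z_*}$ is smooth by~\eqref{eq:disc}. By Lemma~\ref{lem:drift} we can pick $Q_0\in E_{z_*}(F)$ with $\theta(Q_0)\notin\Z+\ell\Z$. Then no $Q_j$ is equal to $\pm P$ or to the origin, so $x_j\in F^*$, and $D_j=0$ for all $j$. Since $\delta(\zeta_*)=0$, we have $v(u_j)=A-\varphi(\theta_j)$. We choose $u_0$ so that $A=2$, which gives $v(u_j)\in[1,2]$ for all $j$. We set $s_0=1$.

For each $\sigma\in\{0,1\}^\Z$, complete these data with the solution $(a_j)$ given by Lemma~\ref{lem:henon}(i). Along the resulting orbit $\Phi$ is regular and $\Psi$ is a local isomorphism. So $(c_j)$ defines an orbit of $f_K$ in $X_K^{\an}$ that avoids the indeterminacy locus. We have
\[
v(c^6_j-z_*)=v(w_j)=2+v(u_j)+v(a_j).
\]
This number lies in $[3,4]$ when $\sigma_j=1$, and it is at least $5$ when $\sigma_j=0$.

Let $\fU$ be the cover of $X_K^{\an}$ by the two open sets $\{v(c^6-z_*)<5\}$ and $\{v(c^6-z_*)>4\}$. Any word coding the orbit determines $\sigma_0,\dots,\sigma_{n-1}$. Hence $N(f_K,\fU,n)\ge2^n$ and $\htop(f_K)\ge\log2$. Equality holds by~\eqref{eq:upper}, and the proof of Theorem~\ref{thm:example} is complete.
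\qed

\begin{remark}
The last cover involves a single element of $K$. Treating it as a variable, as in Lemma~\ref{lem:scalars}, shows that $\htop(f\times\id_{\p^1})\ge\log2$ over $k$, although $\htop(f)=0$. The birational entropy therefore cannot be replaced by the topological entropy in Theorem~\ref{thm:relative}, even for a trivial fibration.
\end{remark}

\end{document}
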